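\documentclass{article}
\usepackage{amssymb,amsmath}
\begin{document}

\centerline{\LARGE\bf A short proof of Zong's lower bound}

\medskip
\centerline{\LARGE\bf for convex lattice polytopes}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent {\bf Abstract.} In 2011, in connection with a problem of V.I. Arnold, C. Zong proved that for large odd $w$ there are at least $\exp (c_dw^{(d-1)/(d+1)})$ non-equivalent $d$-dimensional centrally symmetric convex lattice polytopes with exactly $w$ lattice points. We give a short and self-contained proof of this theorem. The polytopes are obtained from a single one by sliding its columns of lattice points up or down by one unit, so they all have the right cardinality from the start.

\bigskip
\noindent 2010 Mathematics Subject Classification. 52B20, 52C07

\section*{1. Introduction}

Fix an integer $d\ge 2$. We write ${\bf o}$ for the origin of $\mathbb{E}^d$ and ${\bf e}_1,\ldots ,{\bf e}_d$ for the standard basis of $\mathbb{Z}^d$. A convex lattice polytope is a polytope $P$ with all its vertices in $\mathbb{Z}^d$, and its cardinality $|P|$ is the number of points of $P\cap \mathbb{Z}^d$. We call $P$ centrally symmetric if it is symmetric about a lattice point; in this case $|P|$ is odd. Two polytopes are equivalent if one is carried to the other by a unimodular transformation, that is, by an affine map which takes $\mathbb{Z}^d$ onto itself.

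Among the equivalence classes of $d$-dimensional convex lattice polytopes, let $v(d,m)$ count those of volume $m/d!$, let $\kappa^*(d,w)$ count the centrally symmetric ones of cardinality $w$, and let $\kappa '(d,w)$ count those of cardinality $w$ which have an interior lattice point. The constants implied by $\ll$ and $\gg$ are positive and depend only on $d$, and $m$ and $w$ are taken to be sufficiently large. Small values of $w$ are treated in Remark 2.

The study of these numbers began in 1980, when Arnold \cite{arno80} determined $\log v(2,m)$ up to a logarithmic factor and suggested using a paraboloid in higher dimensions. In 1992, B\'ar\'any and Pach \cite{bapa92} for $d=2$, and B\'ar\'any and Vershik \cite{bave92} for all $d$, established
$$\log v(d,m)\ll m^{\frac{d-1}{d+1}}.$$
The reverse inequality is due to B\'ar\'any \cite{bara12}, and B\'ar\'any and Yuan \cite{bayu14} found a second proof of it. For polytopes of given cardinality, Liu and Zong \cite[Theorem 5]{lizo11} showed that
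$$\log \kappa^*(d,w)\le \log \kappa '(d,w)\ll w^{\frac{d-1}{d+1}},\eqno (1)$$
and they obtained the matching lower bound for $\kappa^*(2,w)$. Zong \cite{zong11} then extended this lower bound to every dimension.

\medskip\noindent
{\bf Theorem 1 (Zong).} {\it For $d\ge 2$ and odd $w$,}
$$\log \kappa^*(d,w)\gg w^{\frac{d-1}{d+1}}.$$

The constructions in \cite{bara12}, \cite{bayu14} and \cite{zong11} follow a common plan. One takes the convex hull of the lattice points in a curved body, deletes a set of vertices, and then repairs the volume or the cardinality in another part of the polytope. In \cite{zong11} the body is a cap of a paraboloid, and the repair takes place in an intersection of two cylinders. This requires asymptotic lattice point counts for both bodies, an interpolation lemma and a gluing argument. The equivalences are then controlled through the unimodular group of the lattice points in a ball.

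The proof below needs none of these steps. We regard the lattice points of a polytope as vertical columns over a cubical grid, and slide the column over ${\bf x}$ by $s({\bf x})\in \{-1,0,1\}$. Sliding does not change the number of points. It preserves central symmetry if $s$ is an odd function, and it preserves convexity if the ends of the columns follow a sufficiently curved paraboloid. Thus there is nothing to repair, and the cardinality $w$ is fixed at the outset by one division with remainder.

Several ingredients have been used before. The paraboloid is Arnold's suggestion, taken up in \cite{zong11} and in the concluding remarks of \cite{bayu14}. Moving parallel chords is a classical device in convexity (see \cite{rosh58}). Many convex functions are produced by perturbing a quadratic one in the entropy estimates of Guntuboyina and Sen \cite{guse13}, which follow Bronshtein \cite{bron76}. Division with remainder fixes the cardinality in the planar construction of \cite{lizo11}. Finally, Lemma 1 is a form of the observation that only polynomially many affine maps need to be considered, which is used by Cai, Zhang and Liu \cite[Sections 3 and 4]{czl24}. The contribution of this paper is the sliding construction, which secures symmetry and exact cardinality together.

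Section 2 contains two elementary lemmas, and Section 3 deduces Theorem 1 from them without using any outside result. Combined with (1), the construction also recovers the two further theorems of \cite{zong11}.

\medskip\noindent
{\bf Theorem 2.} {\it For $d\ge 2$ and odd $w$,}
$$w^{\frac{d-1}{d+1}}\ll \log \kappa^*(d,w)\ll w^{\frac{d-1}{d+1}}.$$

\noindent
{\bf Theorem 3.} {\it For $d\ge 2$ and $w$ of either parity,}
$$w^{\frac{d-1}{d+1}}\ll \log \kappa '(d,w)\ll w^{\frac{d-1}{d+1}}.$$

\section*{2. Classes and columns of convex lattice polytopes}

The first lemma allows us to count polytopes instead of classes.

\medskip\noindent
{\bf Lemma 1.} {\it Any $N$ distinct convex lattice polytopes of cardinality $w$, each containing ${\bf o},{\bf e}_1,\ldots ,{\bf e}_d$, represent at least $N/w^{d+1}$ classes.}

\medskip\noindent
{\bf Proof.} Fix one of the polytopes, say $P$. If $Q$ is one of them and $\sigma (Q)=P$ for a unimodular transformation $\sigma$, then $\sigma ({\bf o}),\sigma ({\bf e}_1),\ldots ,\sigma ({\bf e}_d)$ are lattice points of $P$. There are at most $w^{d+1}$ possibilities for this list. The list determines $\sigma$, and hence also $Q=\sigma^{-1}(P)$. \hfill{$\square$}

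\medskip
From now on, points of $\mathbb{E}^d$ are written as $({\bf x},t)$ with ${\bf x}\in \mathbb{E}^{d-1}$ and $t\in \mathbb{R}$. For a positive integer $r$ we put
$$B=\{-r,\ldots ,r\}^{d-1},\qquad n=(2r+1)^{d-1}.$$
Thus $B$ has $n$ points. All sums below run over ${\bf x}\in B$.

\medskip\noindent
{\bf Lemma 2.} {\it Let $u:B\to \mathbb{Z}$ satisfy $\max u-\min u\le 3$, and assume that $f({\bf x})=u({\bf x})-3\|{\bf x}\|^2$ is positive on $B$. Then the lattice points of
$$P(f)={\rm conv}\left\{ \pm ({\bf x},f({\bf x})):\ {\bf x}\in B\right\}$$
are exactly the points $({\bf a},t)\in B\times \mathbb{Z}$ with
$$-f(-{\bf a})\le t\le f({\bf a}).\eqno (2)$$
In particular, $|P(f)|=n+2\sum f({\bf x})$.}

\medskip\noindent
{\bf Proof.} The two ends of the column (2) belong to $P(f)$, so the whole column does. Conversely, let $({\bf a},t)$ be a lattice point of $P(f)$. Then ${\bf a}\in B$, because $P(f)$ projects into $[-r,r]^{d-1}$. Consider the affine function
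$$\ell ({\bf x})=f({\bf a})-6\langle {\bf a},{\bf x}-{\bf a}\rangle .$$
For every ${\bf x}\in B$ we have
$$\ell ({\bf x})-f({\bf x})=3\|{\bf x}-{\bf a}\|^2+u({\bf a})-u({\bf x})\ge 0,$$
since either ${\bf x}={\bf a}$ or $\|{\bf x}-{\bf a}\|\ge 1$. Hence $-f(-{\bf x})<0<f({\bf x})\le \ell ({\bf x})$. So all the points generating $P(f)$ lie on or below the graph of $\ell$, and therefore $t\le \ell ({\bf a})=f({\bf a})$. The same conclusion for the point $(-{\bf a},-t)\in P(f)$ gives $-t\le f(-{\bf a})$. This proves (2), and adding up the sizes $f({\bf a})+f(-{\bf a})+1$ of the columns gives the formula for $|P(f)|$. \hfill{$\square$}

\section*{3. Proof of Theorem 1}

Let $w$ be a large odd integer, let $r\ge 1$ be the largest integer such that
$$2d(2r+1)^{d+1}\le w,\eqno (3)$$
and let $B$ and $n$ be as in Section 2.

\medskip\noindent
{\bf Step 1. Fixing the cardinality.} Since $w$ and $n$ are odd, division with remainder gives integers $h$ and $k$ with
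$$\frac{w-n}{2}+3\sum \|{\bf x}\|^2=hn+k,\qquad 0\le k<n.$$
Let $g$ take the value $h+1$ at $k$ points of $B$ and the value $h$ at the others. Then
$$n+2\sum \left(g({\bf x})-3\|{\bf x}\|^2\right)=w.\eqno (4)$$
Moreover $(h+1)n>(w-n)/2$, so (3) yields
$$h>d(2r+1)^2-\tfrac{3}{2}>3(d-1)r^2+1.\eqno (5)$$

\medskip\noindent
{\bf Step 2. Sliding the columns.} There are $3^{(n-1)/2}$ functions $s:B\to \{-1,0,1\}$ with $s(-{\bf x})=-s({\bf x})$. For each of them define
$$f_s({\bf x})=g({\bf x})+s({\bf x})-3\|{\bf x}\|^2,\qquad P_s=P(f_s).$$
The values of $g+s$ lie between $h-1$ and $h+2$. Since $\|{\bf x}\|^2\le (d-1)r^2$ on $B$, it follows from (5) that $f_s$ is positive. So Lemma 2 applies, and from (4) and $\sum s({\bf x})=0$ we obtain
$$|P_s|=w.$$

\medskip\noindent
{\bf Step 3. Counting the classes.} Each $P_s$ is symmetric about ${\bf o}$. By (2) it contains $\pm {\bf e}_1,\ldots ,\pm {\bf e}_d$, and so it is $d$-dimensional. Also by (2), the highest lattice point of $P_s$ over ${\bf x}$ has height $f_s({\bf x})$, so different functions $s$ give different polytopes. Lemma 1 now shows that
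$$\kappa^*(d,w)\ge \frac{3^{(n-1)/2}}{w^{d+1}}.\eqno (6)$$
The maximality of $r$ in (3) gives $n=(2r+1)^{d-1}\gg w^{(d-1)/(d+1)}$. Therefore
$$\log \kappa^*(d,w)\ge \frac{n-1}{2}\log 3-(d+1)\log w\gg w^{\frac{d-1}{d+1}},$$
which is Theorem 1. \hfill{$\square$}

\bigskip\noindent
{\bf Proof of Theorems 2 and 3.} The upper bounds are (1), and for odd $w$ the lower bounds follow from Theorem 1 and $\kappa '\ge \kappa^*$.

For even $w$, construct the polytopes $P_s$ with $w+1$ in place of $w$. The point ${\bf c}=(r,\ldots ,r)$ is a vertex of $[-r,r]^{d-1}$, so the top point ${\bf v}_s=({\bf c},f_s({\bf c}))$ of the column over it is a vertex of $P_s$. Hence
$$Q_s={\rm conv}\left( (P_s\cap \mathbb{Z}^d)\setminus \{{\bf v}_s\}\right)$$
has cardinality $w$. It still contains $\pm {\bf e}_1,\ldots ,\pm {\bf e}_d$, so ${\bf o}$ is an interior point. The $Q_s$ are distinct, because $P_s={\rm conv}(Q_s\cup -Q_s)$. By Lemma 1, the right-hand side of (6) is a lower bound for $\kappa '(d,w)$, and we conclude as before. \hfill{$\square$}

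\bigskip\noindent
{\bf Remark 1.} The bound (6) holds whenever $w$ is odd and $r\ge 1$ satisfies (3). It also gives an explicit constant: as $w\to \infty$ through odd integers,
$$\log \kappa^*(d,w)\ge \left(\frac{\log 3}{2}-o(1)\right)\left(\frac{w}{2d}\right)^{\frac{d-1}{d+1}}.$$

\medskip\noindent
{\bf Remark 2.} Clearly $\kappa^*(d,w)=0$ for $w<2d+1$. Also $\kappa^*(2,5)=1$, since the only lattice points of such a polygon, centered at ${\bf o}$, are ${\bf o},\pm {\bf p},\pm {\bf q}$, which forces ${\bf p},{\bf q}$ to be a basis of $\mathbb{Z}^2$. After decreasing the constant, Theorem 1 holds for every other odd $w$. To see this it suffices to check that $\kappa^*(d,w)\ge 2$. Write $w=2d+2j-1$ with $j\ge 1$, and put $E=\{\pm {\bf e}_1,\ldots ,\pm {\bf e}_{d-1}\}$. The polytope ${\rm conv}(E\cup \{\pm j{\bf e}_d\})$ has $w$ lattice points and $2d$ vertices. If $j\ge 2$, then
$${\rm conv}\left(E\cup \{\pm (j-1){\bf e}_d,\ \pm ({\bf e}_1+{\bf e}_d)\}\right)$$
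has $w$ lattice points and $2d+2$ vertices. If $j=1$ and $d\ge 3$, then
$${\rm conv}\left(E\cup \{\pm ({\bf e}_1+{\bf e}_2+2{\bf e}_d)\}\right)$$
has $w$ lattice points and twice the volume of the first polytope.

\begin{thebibliography}{99}

\bibitem{arno80} V.I. Arnold, Statistics of integral convex polygons (in Russian), {\it Funktsional. Anal. i Prilozhen.} {\bf 14} (1980), no. 2, 1--3.

\bibitem{bara12} I. B\'ar\'any, On a question of V.I. Arnol'd, {\it Acta Math. Hungar.} {\bf 137} (2012), 72--81.

\bibitem{bapa92} I. B\'ar\'any and J. Pach, On the number of convex lattice polygons, {\it Combin. Probab. Comput.} {\bf 1} (1992), 295--302.

\bibitem{bave92} I. B\'ar\'any and A.M. Vershik, On the number of convex lattice polytopes, {\it Geom. Funct. Anal.} {\bf 2} (1992), 381--393.

\bibitem{bayu14} I. B\'ar\'any and L. Yuan, Volumes of convex lattice polytopes and a question of V.I. Arnold, {\it Acta Math. Hungar.} {\bf 144} (2014), 119--131; arXiv:1403.0437.

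\bibitem{bron76} E.M. Bronshtein, $\varepsilon$-entropy of convex sets and functions, {\it Siberian Math. J.} {\bf 17} (1976), 393--398.

\bibitem{czl24} Z. Cai, Y. Zhang and Q. Liu, On the classification of lattice polytopes via affine equivalence, arXiv:2409.09985 (2024).

\bibitem{guse13} A. Guntuboyina and B. Sen, Covering numbers for convex functions, {\it IEEE Trans. Inform. Theory} {\bf 59} (2013), 1957--1965; arXiv:1204.0147.

\bibitem{lizo11} H. Liu and C. Zong, On the classification of convex lattice polytopes, {\it Adv. Geom.} {\bf 11} (2011), 711--729; arXiv:1103.0103.

\bibitem{rosh58} C.A. Rogers and G.C. Shephard, Some extremal problems for convex bodies, {\it Mathematika} {\bf 5} (1958), 93--102.

\bibitem{zong11} C. Zong, On the classification of convex lattice polytopes (II), arXiv:1107.2966 (2011).

\end{thebibliography}

\end{document}
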